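\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\title{Hamming weights and Betti numbers of free complexes associated to demi-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\maketitle

\begin{abstract}\noindent
Johnsen and Verdure proved that the generalized Hamming weights of a matroid are the smallest shifts in the minimal free resolution of its Stanley-Reisner ring. We remove the submodularity axiom from their theorem. We show that demi-matroids correspond bijectively to the indecomposable squarefree free complexes, suitably normalized, all of whose restrictions are Cohen-Macaulay. The matroids correspond to those complexes that are resolutions. For every demi-matroid the weights are the smallest shifts of its complex, and the dual complex is the minimal resolution of a module which generalizes the canonical module of a matroid. We compute all finely graded Betti numbers, and they do not depend on the field. The result applies to all block codes, linear or not, and to relative weights of pairs of codes. We also show that its finely graded form cannot be extended beyond matroids by using Stanley-Reisner rings in the same variables.
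\end{abstract}

\section{Introduction}

Let $Q$ be an alphabet with $q\geqslant 2$ letters, let $E$ be a non-empty finite set of positions, and let $C\subseteq Q^E$ be a non-empty block code. The support of a set of codewords consists of the positions where these words do not all agree (compare \cite{Ba}). For $1\leqslant i\leqslant \lceil\log_q|C|\rceil$ put
\[d_i=\min\{|\Supp(X)|:\ X\subseteq C,\ |X|>q^{i-1}\}.\]
Then $d_1$ is the minimum distance. When $C$ is linear, the $d_i$ are the generalized Hamming weights of \cite{W}, and they depend only on the matroid of a parity check matrix. Johnsen and Verdure \cite[Theorem 4.2]{JV} showed that for any matroid $M$, with Stanley-Reisner ring $R_M$,
\begin{equation}\label{JVformula}
d_i=\min\{j:\ \beta_{i,j}(R_M)\neq 0\}.
\end{equation}

A non-linear code usually has no matroid. The same is true of a pair of nested linear codes, whose relative weights \cite{LMVC} govern the two-party wire-tap channel. What these objects do have is a demi-matroid, that is, a rank function satisfying all the matroid axioms except submodularity. Demi-matroids were introduced in \cite{BJMS} as the natural setting for higher weights and Wei duality. They also arise from flags of codes \cite{BJM,JV2} and from arbitrary simplicial complexes \cite{MVV}.

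Our aim is to prove (\ref{JVformula}) for all demi-matroids. The obvious candidate for $R_M$, the Stanley-Reisner ring of the independent sets, gives wrong values already for a code with four words. We start instead from the fact that matroids are the simplicial complexes all of whose restrictions are Cohen-Macaulay. This condition makes sense for a complex of free modules, whether or not it is a resolution. In that generality it turns out to describe exactly the demi-matroids.

\subsection{Structure of the paper}

Section 2 contains the definitions and a running example. In Section 3 we classify the free complexes whose restrictions are Cohen-Macaulay. In Section 4 we compute their Betti numbers and prove the formula for the weights. We then give two negative results and describe a duality. Section 5 treats MDS properties, relative weights, and additive and rank-metric codes.

\subsection{Main results}

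Let $S$ be a polynomial ring with variables indexed by $E$. Call a minimal complex of free $S$-modules with squarefree shifts \emph{hereditary} if it has a generator of degree $0$ in homological position $0$ and all its restrictions are Cohen-Macaulay. No rank function appears in this definition. We prove the following.
\begin{itemize}
\item The indecomposable hereditary complexes correspond bijectively to the demi-matroids on $E$ (Theorem~\ref{classification}). The complex $F(D)$ of a demi-matroid $D$ is a resolution if and only if $D$ is a matroid, and then it resolves the Stanley-Reisner ring. The dual of $F(D)$ is always the minimal resolution of a module $\omega_D$.
\item The finely graded Betti numbers of $F(D)$ satisfy a M\"obius type recursion, and count explicit sets of permutations (Theorem~\ref{fine}).
\item Formula (\ref{JVformula}) holds for every demi-matroid, with the Betti numbers of $F(D)$ (Theorem~\ref{main}). Equivalently, the largest shifts in the resolution of $\omega_D$ give the weights.
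\item A monomial quotient of $S$ can replace $F(D)$ in the finely graded statement only if $D$ is a matroid (Proposition~\ref{noring}). For relative weights, however, a Cohen-Macaulay monomial quotient gives the weights after a shift and a rescaling (Theorem~\ref{pairs}).
\end{itemize}
These are structural results, and no gain in the cost of computing weights is asserted.

\subsection{Remarks on earlier work}

The theorem of \cite{JV} has been carried over to certain codes over rings \cite{GR} and to Gabidulin rank-metric codes \cite{JPV}. For binary linear codes a smaller ideal gives $d_1$ and $d_2$ \cite{GMMP}, and the weights of a matroid can also be found from symbolic powers \cite{DFKT}. By \cite{JRV}, the Betti numbers of a matroid and of all its elongations together determine the generalized weight polynomials.

The work closest to ours is \cite{MVV}, which extends this last result to demi-matroids. It uses one Stanley-Reisner ring for each elongation, whereas (\ref{JVformula}) reads the whole hierarchy from a single Betti diagram. Outside the matroid case the Betti numbers used there differ from ours, see Example~\ref{ringfails}.

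For matroids, the Betti numbers were expressed by M\"obius functions in \cite[Theorem 9]{St1}, and the resolution was constructed in \cite{NPS}. Complexes of squarefree modules are studied in \cite{Y}. The stepwise construction and the uniqueness argument of Section 3 follow a pattern known from tilting modules \cite{R} and from sheaves on moment graphs \cite{BM}. The nullity function plays the part of a perversity. Perversities on simplicial complexes that depend only on dimension are treated in \cite{Vy}. Our proofs use none of these theories.

\section{Definitions and notation}

We write $\sigma-e$ and $\sigma\cup e$ for removing and adding an element, and $\triangle$ for symmetric difference.

\begin{definition}
A demi-matroid $D$ on $E$ is given by a nullity function $n:2^E\to\N$ such that $n(\emptyset)=0$ and
\[n(\sigma)-n(\sigma-e)\in\{0,1\}\quad\text{for all } e\in\sigma\subseteq E.\]
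Put $k=n(E)$ and $N_i=n^{-1}(i)$. The generalized Hamming weights of $D$ are
\[d_i=\min\{|\sigma|:\ \sigma\in N_i\},\qquad 1\leqslant i\leqslant k.\]
\end{definition}

The rank function $r(\sigma)=|\sigma|-n(\sigma)$ satisfies the same two conditions, and $D$ is a matroid exactly when $r$ is submodular. Removing elements one at a time shows that $d_1<\dots<d_k$. The set of isthmuses of $\sigma$ is
\[T(\sigma)=\{e\in\sigma:\ n(\sigma-e)=n(\sigma)\}.\]
It is empty if and only if $\sigma$ is minimal in $N_{n(\sigma)}$ for inclusion.

\begin{remark}\label{blockcode}
For a block code $C$, let $m(\sigma)$ be the largest number of codewords that agree outside $\sigma$. Then $m(\emptyset)=1$ and $m(\sigma-e)\leqslant m(\sigma)\leqslant q\,m(\sigma-e)$. So $n(\sigma)=\lceil\log_q m(\sigma)\rceil$ defines a demi-matroid, whose weights are those of the introduction. If $C$ is linear, then $n(\sigma)$ is the dimension of the subcode $C(\sigma)$ of words vanishing outside $\sigma$, and we get the matroid of a parity check matrix.
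\end{remark}

Let $\Bbbk$ be a field. Give $S=\Bbbk[x_e:e\in E]$ its $\Z^E$-grading, and let $\m$ be the ideal generated by the variables. Subsets of $E$ are identified with vectors in $\{0,1\}^E$, and all maps preserve degrees. We say \emph{position} for homological degree.

A \emph{squarefree complex} is a bounded complex $F$ of finitely generated free modules
\[F_i=\bigoplus_{\sigma\subseteq E}S(-\sigma)^{\beta_{i,\sigma}},\qquad \partial:F_i\longrightarrow F_{i-1},\]
which is minimal, meaning that $\partial F\subseteq\m F$. Its $\N$-graded Betti numbers are $\beta_{i,j}=\sum_{|\sigma|=j}\beta_{i,\sigma}$. The \emph{length} of $F\neq0$ is the largest $l$ with $F_l\neq0$. The \emph{restriction} $F|\sigma$ is the subcomplex spanned over $S$ by the basis elements whose degrees are subsets of $\sigma$. It does not depend on the homogeneous basis chosen.

\begin{definition}
A squarefree complex $F$ is Cohen-Macaulay if $\Hom_S(F,S)$ has exactly one non-zero cohomology module. It is hereditary if $\beta_{0,\emptyset}\neq0$ and $F|\sigma$ is Cohen-Macaulay for every $\sigma\subseteq E$. In that case $n_F(\sigma)$ denotes the length of $F|\sigma$.
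\end{definition}

If $F$ has length $l$, then $H^l(\Hom_S(F,S))\neq0$ by Nakayama's lemma. Hence $F$ is Cohen-Macaulay if and only if its dual is a minimal free resolution of this module. When $F$ itself resolves a module, this is the usual criterion, in terms of $\operatorname{Ext}$, for that module to be Cohen-Macaulay.

Let $\Delta$ be a simplicial complex on $E$, with Stanley-Reisner ring $R_\Delta=S/I_\Delta$, and let $\Delta_\sigma$ consist of its faces contained in $\sigma$. We use two standard facts.
\begin{itemize}
\item[(F1)] The minimal free resolution $P$ of $R_\Delta$ is a squarefree complex. The restriction $P|\sigma$ is the minimal resolution of $S/I_\sigma$, where $I_\sigma=\langle\x^\tau:\tau\subseteq\sigma,\ \tau\notin\Delta\rangle$. (Its component of degree $\alpha\in\N^E$ is isomorphic to that of $P$ of degree $\sigma\cap\Supp(\alpha)$.) The ring $S/I_\sigma$ is a polynomial ring over the Stanley-Reisner ring of $\Delta_\sigma$.
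\item[(F2)] The complex $\Delta$ is a matroid if and only if all the $\Delta_\sigma$ are pure, and if and only if they are all Cohen-Macaulay \cite[Proposition III.3.1]{St2}. The nullity of $\sigma$ is then the height of $I_\sigma$.
\end{itemize}

\begin{example}\label{running}
Our running example is the non-linear ternary code
\[C=\{0000,\ 1010,\ 2001,\ 2102\},\qquad E=\{1,2,3,4\}.\]
The minimal supports of pairs of codewords are $\{1,3\}$, $\{1,4\}$ and $\{2,4\}$, and no coordinate is constant. So a proper subset of $E$ has nullity $1$ if it contains one of these three sets, and nullity $0$ otherwise, while $n(E)=2$. The weights are $d_1=2$ and $d_2=4$. This is not a matroid, since $\{1,3\}$ and $\{1,4\}$ violate circuit elimination.
\end{example}

\section{Relation between nullity functions and hereditary complexes}

Let $F$ be a squarefree complex. Write $F[\emptyset,\sigma]$ for its homogeneous component of degree $\sigma$, and for $A\subseteq\sigma$ put
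\[F[A,\sigma]=F[\emptyset,\sigma]\Big/\sum_{a\in A}x_aF[\emptyset,\sigma-a].\]
This complex of vector spaces has one basis vector for each basis element of $F$ whose degree $\tau$ satisfies $A\subseteq\tau\subseteq\sigma$. In particular $F[\sigma,\sigma]$ has zero differential, and dimension $\beta_{i,\sigma}$ in position $i$. For $e\in\sigma$ and $A\subseteq\sigma-e$, sorting the degrees $\tau$ according to whether they contain $e$ gives an exact sequence
\begin{equation}\label{ses}
0\longrightarrow F[A,\sigma-e]\overset{x_e}{\longrightarrow}F[A,\sigma]\longrightarrow F[A\cup e,\sigma]\longrightarrow0.
\end{equation}

\begin{lemma}\label{slices}
Suppose that $F|\sigma\neq0$, and let $l$ be an integer. Then $F|\sigma$ is Cohen-Macaulay of length $l$ if and only if $H_j(F[A,\sigma])=0$ for all $A\subseteq\sigma$ and all $j\neq l$. In that case $H_l(F[A,\sigma])\neq0$ for some $A$.
\end{lemma}

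\begin{proof}
The component of $\Hom_S(S(-\tau),S)$ of degree $\alpha\in\Z^E$ has dimension $1$ if $\alpha+\tau\in\N^E$, and is zero otherwise. Suppose that all $\alpha_e\geqslant-1$ and that $A=\{e:\alpha_e=-1\}$ is contained in $\sigma$. Then the component of $\Hom_S(F|\sigma,S)$ of degree $\alpha$ is the $\Bbbk$-dual of $F[A,\sigma]$. All other components vanish. So the stated condition says that $\Hom_S(F|\sigma,S)$ has no cohomology outside position $l$. The lemma follows, since there is always cohomology in the position given by the length of $F|\sigma$.
\end{proof}

For a hereditary complex we write $H(A,\sigma)=H_{n_F(\sigma)}(F[A,\sigma])$.

\begin{lemma}\label{necessary}
Let $F$ be hereditary. Then $n_F$ is the nullity function of a demi-matroid, and $\beta_{i,\sigma}=0$ for $i\neq n_F(\sigma)$. For $e\in\sigma$ and $A\subseteq\sigma-e$ we have exact sequences
\begin{align}
0\to H(A,\sigma-e)\to H(A,\sigma)\to H(A\cup e,\sigma)\to0&\qquad\text{if } e\in T(\sigma),\label{onto}\\
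0\to H(A,\sigma)\to H(A\cup e,\sigma)\to H(A,\sigma-e)\to0&\qquad\text{if } e\notin T(\sigma).\label{into}
\end{align}
\end{lemma}

\begin{proof}
Lemma~\ref{slices} with $A=\sigma$ gives the vanishing of $\beta_{i,\sigma}$. Since $\beta_{0,\emptyset}\neq0$, we get $n_F(\emptyset)=0$. Let $l=n_F(\sigma-e)$, and choose $A\subseteq\sigma-e$ with $H_l(F[A,\sigma-e])\neq0$. By (\ref{ses}) the sequence
\[H_{l+1}(F[A\cup e,\sigma])\longrightarrow H_l(F[A,\sigma-e])\longrightarrow H_l(F[A,\sigma])\]
is exact. One of the outer terms is non-zero, so $n_F(\sigma)\in\{l,l+1\}$. Finally, (\ref{onto}) and (\ref{into}) are what remains of the long exact sequence of (\ref{ses}) in the two cases.
\end{proof}

We now show that every demi-matroid occurs. For $\sigma\neq\emptyset$, let $F^{<\sigma}$ be the subcomplex spanned by the basis elements whose degrees are proper subsets of $\sigma$. There is an exact sequence
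\begin{equation}\label{boundary}
0\longrightarrow F^{<\sigma}[\emptyset,\sigma]\longrightarrow F[\emptyset,\sigma]\longrightarrow F[\sigma,\sigma]\longrightarrow0.
\end{equation}

\begin{lemma}\label{existence}
Let $n$ be the nullity function of a demi-matroid. There is a hereditary complex $F$ with $n_F=n$ and $F_0=S$, such that for every $\sigma\neq\emptyset$ the connecting map of (\ref{boundary}),
\[\delta_\sigma:H(\sigma,\sigma)\longrightarrow H_{n(\sigma)-1}(F^{<\sigma}[\emptyset,\sigma]),\]
is bijective.
\end{lemma}

\begin{proof}
Start with $S$ in position $0$, and treat the non-empty subsets of $E$ in order of increasing cardinality. When treating $\sigma$ we adjoin basis elements of degree $\sigma$, all in position $n(\sigma)$, in such a way that
\begin{equation}\label{goal}
H_j(F[A,\sigma])=0\quad\text{for all } A\subseteq\sigma\text{ and all } j\neq n(\sigma).
\end{equation}
Later steps do not change $F|\sigma$, and (\ref{goal}) holds for $\sigma=\emptyset$.

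Suppose that the proper subsets of $\sigma$ have been treated. Put $G=F^{<\sigma}$ and $i=n(\sigma)$. For $e\in\sigma$ we have $n(\sigma-e)\geqslant i-1$. Hence the complexes $G[A,\sigma-e]=F[A,\sigma-e]$ have no homology in positions $j<i-1$. As $G[\sigma,\sigma]=0$, descending induction on $|A|$ in (\ref{ses}) shows that $H_j(G[A,\sigma])=0$ for all $A$ and all $j<i-1$.

Choose cycles $z_1,\dots,z_s$ whose classes form a basis of $H_{i-1}(G[\emptyset,\sigma])$. Adjoin basis elements $b_1,\dots,b_s$ of degree $\sigma$ in position $i$, with $\partial b_u=z_u$. The complex stays minimal, because $G$ has no basis element of degree $\sigma$. By construction $\delta_\sigma$ is bijective, and $H_j(F[\emptyset,\sigma])=0$ for $j<i$. For $j<i$ the last term of the exact sequence
\[H_j(F[A,\sigma])\longrightarrow H_j(F[A\cup e,\sigma])\longrightarrow H_{j-1}(F[A,\sigma-e])\]
vanishes. Ascending induction on $|A|$ now gives (\ref{goal}) for $j<i$. Since $n$ is increasing, $F|\sigma$ has no terms in positions $j>i$. This proves (\ref{goal}).

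By Lemma~\ref{slices}, the resulting complex is hereditary with $n_F=n$. Nothing is adjoined when $i=0$, since $G_{-1}=0$. So $F_0=S$.
\end{proof}

\begin{lemma}\label{extend}
Let $F$ and $G$ be hereditary, with $n_F=n_G$. Then every map of complexes $F|\emptyset\to G|\emptyset$ extends to a map of complexes $\varphi:F\to G$.
\end{lemma}

\begin{proof}
We define $\varphi$ on the basis elements in order of increasing total degree. A basis element $b$ of degree $\sigma\neq\emptyset$ lies in position $i=n_F(\sigma)$, by Lemma~\ref{necessary}. By minimality $\partial b\in F^{<\sigma}$, so $\varphi(\partial b)$ is already defined. It is a cycle of $G[\emptyset,\sigma]$ in position $i-1$. By Lemma~\ref{slices} it equals $\partial c$ for some $c$ of degree $\sigma$, and we put $\varphi(b)=c$.
\end{proof}

\begin{lemma}\label{local}
Let $F$ be as in Lemma~\ref{existence}. An endomorphism $\varphi$ of $F$ which is the identity on $F_0$ is an automorphism.
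\end{lemma}

\begin{proof}
We have $F/\m F=\bigoplus_\sigma H(\sigma,\sigma)$. By Nakayama's lemma it is enough to show that $\varphi$ is bijective on each $H(\sigma,\sigma)$. This is clear for $\sigma=\emptyset$. If it holds for all proper subsets of $\sigma$, then $\varphi$ restricts to an automorphism of $F^{<\sigma}$, again by Nakayama's lemma. The bijection $\delta_\sigma$ commutes with the maps induced by $\varphi$, so the claim holds for $\sigma$ as well.
\end{proof}

\begin{theorem}\label{classification}
For every demi-matroid $D$, with nullity function $n$, there is up to isomorphism exactly one indecomposable hereditary complex $F(D)$ with $n_{F(D)}=n$. Every indecomposable hereditary complex arises in this way. Moreover:
\begin{itemize}
\item[a)] $F(D)$ is a direct summand of every hereditary complex $G$ with $n_G=n$.
\item[b)] $F(D)$ is exact in all positive positions if and only if $D$ is a matroid. It is then the minimal free resolution of the Stanley-Reisner ring of $D$.
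\end{itemize}
\end{theorem}

\begin{proof}
Let $F$ be given by Lemma~\ref{existence}. If $F=F'\oplus F''$, then $F_0=S$ lies in one summand, say $F'$. The projection onto $F'$ is an automorphism of $F$ by Lemma~\ref{local}, so $F''=0$. Thus $F$ is indecomposable.

Let $G$ be hereditary with $n_G=n$. Then $G|\emptyset$ is a non-zero sum of copies of $S$ in position $0$. Choose maps $S\to G|\emptyset\to S$ whose composite is the identity. By Lemma~\ref{extend} they extend to maps $F\to G\to F$, and the composite is an automorphism by Lemma~\ref{local}. So $F$ is a direct summand of $G$, and $G\cong F$ if $G$ is indecomposable. Together with Lemma~\ref{necessary}, this proves everything except b).

Let $D$ be a matroid, and let $P$ be the minimal resolution of its Stanley-Reisner ring. By (F1) and (F2), $P$ is hereditary with $n_P=n$. Hence $P\cong F\oplus P'$ with $P'_0=0$. The complex $P'$ is bounded, minimal and exact, so it is zero. Conversely, suppose that $F$ is exact in positive positions. Since $F_0=S$, it is the minimal resolution of some Stanley-Reisner ring $R_\Delta$. By (F1), each $S/I_\sigma$ is Cohen-Macaulay of projective dimension $n(\sigma)$. By (F2), $\Delta$ is a matroid with nullity function $n$.
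\end{proof}

\begin{definition}
The Betti numbers $\beta_{i,\sigma}(D)$ and $\beta_{i,j}(D)$ of a demi-matroid are those of $F(D)$. Its canonical module is
\[\omega_D=H^k\big(\Hom_S(F(D),S(-E))\big).\]
\end{definition}

Since $F(D)$ is Cohen-Macaulay of length $k$, the complex $\Hom_S(F(D),S(-E))$ is the minimal free resolution of $\omega_D$. Therefore
\begin{equation}\label{reverse}
\beta_{k-i,E-\sigma}(\omega_D)=\beta_{i,\sigma}(D).
\end{equation}
For a matroid $M$ we recover the Betti numbers studied in \cite{JV} and the canonical module of $R_M$.

\begin{example}\label{runningcomplex}
For the code of Example~\ref{running}, the construction gives
\[F(D):\qquad S\xleftarrow{\ (x_1x_3\ \ x_1x_4\ \ x_2x_4)\ }S(-2)^3
\xleftarrow{\left(\begin{smallmatrix}x_2x_4&0\\-x_2x_3&x_2x_3\\0&-x_1x_3\end{smallmatrix}\right)}S(-4)^2.\]
This complex has homology in position $1$, in the degrees $\{1,2,4\}$ and $\{1,3,4\}$. Its transpose is a resolution.
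\end{example}

\section{Betti numbers and generalized Hamming weights}

\subsection{The Betti numbers of a demi-matroid give its weight hierarchy}

Fix a total order on $E$. Let $(e_1,\dots,e_m)$ be any listing of the elements of a set $\sigma$. Put $T_0=\sigma$ and $T_j=T(\{e_j,\dots,e_m\})$ for $1\leqslant j\leqslant m$. Let $j'$ be the largest index $l<j$ with $e_l>e_j$, and let $j'=0$ if there is none.

\begin{definition}
The listing is admissible if, for each $j$, the element $e_j$ belongs to exactly one of the sets $T_j$ and $T_{j'}$.
\end{definition}

\begin{theorem}\label{fine}
Let $D$ be a demi-matroid. Then $\beta_{i,\sigma}(D)=0$ for $i\neq n(\sigma)$. Writing $\beta_\sigma=\beta_{n(\sigma),\sigma}(D)$, we have:
\begin{itemize}
\item[a)] The minimal sets $\sigma$ with $\beta_{i,\sigma}(D)\neq0$ are exactly the minimal sets in $N_i$.
\item[b)] $\beta_\emptyset=1$, and for $\sigma\neq\emptyset$,
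\begin{equation}\label{mobius}
\sum_{T(\sigma)\subseteq\tau\subseteq\sigma}(-1)^{n(\tau)}\beta_\tau=0.
\end{equation}
\item[c)] $\beta_\sigma$ is the number of admissible listings of $\sigma$.
\end{itemize}
In particular the Betti numbers do not depend on $\Bbbk$.
\end{theorem}

\begin{proof}
The first assertion is part of Lemma~\ref{necessary}. We take for $F=F(D)$ the complex of Lemma~\ref{existence}.

a) Let $\sigma$ be minimal in $N_i$. As $F|\sigma$ has length $i$, there is a $\tau\subseteq\sigma$ with $\beta_{i,\tau}\neq0$. Then $n(\tau)=i$, so $\tau=\sigma$. Conversely, any $\sigma$ with $\beta_{i,\sigma}\neq0$ belongs to $N_i$, and so contains a minimal set of $N_i$.

b) Let $\sigma\neq\emptyset$. Since $\delta_\sigma$ is injective, the long exact sequence of (\ref{boundary}) shows that the map $H(\emptyset,\sigma)\to H(\sigma,\sigma)$ is zero. This map factors as
\[H(\emptyset,\sigma)\longrightarrow H(T(\sigma),\sigma)\longrightarrow H(\sigma,\sigma).\]
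The first arrow is surjective by repeated use of (\ref{onto}). The second is injective by repeated use of (\ref{into}). Hence
\begin{equation}\label{zero}
H(T(\sigma),\sigma)=0.
\end{equation}
So $F[T(\sigma),\sigma]$ is exact, and its Euler characteristic is the sum in (\ref{mobius}).

c) Put $h(A,\sigma)=\dim_\Bbbk H(A,\sigma)$, so that $\beta_\sigma=h(\sigma,\sigma)$ and $h(\emptyset,\emptyset)=1$. For every $e\in A\triangle T(\sigma)$ we have
\[h(A,\sigma)=h(A\triangle\{e\},\sigma)+h(A-e,\sigma-e).\]
This follows from (\ref{onto}) if $e\in T(\sigma)-A$, and from (\ref{into}) applied to $A-e$ if $e\in A-T(\sigma)$. Use this identity for the elements of $A\triangle T(\sigma)$ in increasing order, thereby changing $A$ step by step into $T(\sigma)$. By (\ref{zero}) we obtain, for $\sigma\neq\emptyset$,
\begin{equation}\label{positive}
h(A,\sigma)=\sum_{e\in A\triangle T(\sigma)}h\big(\{f\in T(\sigma):f<e\}\cup\{f\in A:f>e\},\ \sigma-e\big).
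\end{equation}
Iterating, $h(\sigma,\sigma)$ is the number of listings $(e_1,\dots,e_m)$ of $\sigma$ with $e_j\in A_j\triangle T_j$ for all $j$, where
\[A_1=\sigma,\qquad A_{l+1}=\{f\in T_l:f<e_l\}\cup\{f\in A_l:f>e_l\}.\]
Let $l<j$. If $e_l<e_j$, then $e_j\in A_{l+1}$ if and only if $e_j\in A_l$. If $e_l>e_j$, then $e_j\in A_{l+1}$ if and only if $e_j\in T_l$. Hence $e_j\in A_j$ if and only if $e_j\in T_{j'}$, and the listings counted are the admissible ones.
\end{proof}

\begin{remark}
In a matroid, an isthmus $e$ of $\sigma$ is an isthmus of every subset of $\sigma$ containing $e$. Induction in (\ref{mobius}) then gives $\beta_\sigma=0$ whenever $T(\sigma)\neq\emptyset$. With a), this is the criterion of \cite[Theorem 4.1]{JV}. For the remaining sets, (\ref{mobius}) is the recursion for the M\"obius function of the lattice they form, and we get Stanley's formula \cite{St1}.
\end{remark}

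We can now prove the main result.

\begin{theorem}\label{main}
Let $D$ be any demi-matroid on $E$, and let $k=n(E)$. For $1\leqslant i\leqslant k$,
\[d_i=\min\{j:\ \beta_{i,j}(D)\neq0\}=|E|-\max\{j:\ \beta_{k-i,j}(\omega_D)\neq0\}.\]
The first equality also holds for the Betti numbers of any hereditary complex $G$ with $n_G=n$.
\end{theorem}

\begin{proof}
If $\beta_{i,\sigma}(G)\neq0$, then $n(\sigma)=i$ by Lemma~\ref{necessary}, so $|\sigma|\geqslant d_i$. A set $\sigma\in N_i$ with $d_i$ elements is minimal in $N_i$. By Theorem~\ref{classification}~a) and Theorem~\ref{fine}~a), it satisfies $\beta_{i,\sigma}(G)\geqslant\beta_{i,\sigma}(D)>0$. This proves the first equality for every $G$, including $F(D)$. The second follows from (\ref{reverse}).
\end{proof}

By Theorem~\ref{classification}~b), the matroid case of Theorem~\ref{main} is precisely (\ref{JVformula}).

\begin{example}
In the running example $T(E)=\emptyset$, and (\ref{mobius}) reads $1-3+\beta_E=0$. The two admissible listings of $E$ are $(3,1,4,2)$ and $(3,2,4,1)$. With $\beta_{i,j}$ in column $i$ and row $j-i$, and $\beta_{0,0}$ left out, the Betti diagram is
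\[\begin{array}{c|cc}&1&2\\\hline1&3&\\2&&2\end{array}\]
and we read off the weights $2$ and $4$.
\end{example}

\subsection{Negative results for Stanley-Reisner rings and for non-minimal sets}

The $\N$-graded Betti numbers of the Stanley-Reisner ring of the simplicial complex $N_0$ do not determine the weights of a demi-matroid.

\begin{example}\label{ringfails}
In the running example this ring is $S/\langle x_1x_3,x_1x_4,x_2x_4\rangle$, with minimal resolution $S\leftarrow S(-2)^3\leftarrow S(-3)^2$. The matroid on $\{1,2,3,4\}$ with circuits $\{1,2\}$, $\{1,3\}$, $\{2,3\}$ has a resolution with the same shifts. The two weight hierarchies are $(2,4)$ and $(2,3)$.
\end{example}

In the fine grading, every demi-matroid which is not a matroid behaves in this way. So the passage from rings to complexes is necessary for Theorem~\ref{fine}~a).

\begin{proposition}\label{noring}
Let $D$ be a demi-matroid and $I\subsetneq S$ a monomial ideal. Suppose that for each $i\geqslant1$ the minimal degrees $\alpha\in\N^E$ with $\beta_{i,\alpha}(S/I)\neq0$ are exactly the minimal sets in $N_i$. Then $D$ is a matroid and $I$ is its Stanley-Reisner ideal.
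\end{proposition}

\begin{proof}
The case $i=1$ gives $I=I_\Delta$ with $\Delta=N_0$. By (F1), the projective dimension of $S/I_\sigma$ is the largest $i$ such that $\sigma$ contains a minimal set of $N_i$. This is $n(\sigma)$. Let $B$ be a facet of $\Delta_\sigma$. The variables indexed by $\sigma-B$ generate a minimal prime of $I_\sigma$, whose height is at most the projective dimension of $S/I_\sigma$. Thus
\[|\sigma-B|\leqslant n(\sigma)\leqslant n(B)+|\sigma-B|=|\sigma-B|.\]
So all facets of $\Delta_\sigma$ have $|\sigma|-n(\sigma)$ elements. By (F2), $\Delta$ is a matroid with nullity function $n$.
\end{proof}

For a matroid, only minimal sets of $N_i$ have non-zero Betti numbers. This part of \cite[Theorem 4.1]{JV} does not extend.

\begin{example}\label{nonminimal}
Let $E=\{1,2,3\}$. Put $n(\{2,3\})=n(E)=2$, and give the other non-empty sets nullity $1$. From (\ref{mobius}) we get $\beta_{\{1\}}=1$ and $\beta_{\{1,2\}}=\beta_{\{1,3\}}=0$. Since $T(E)=\{1\}$, it follows that $\beta_E=1$, although $E$ is not minimal in $N_2$. By Theorem~\ref{classification}~a), no hereditary complex with this nullity function avoids the degree $E$.
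\end{example}

\subsection{Duality between rank and nullity}

Let $D^\circ$ be the demi-matroid whose nullity function is the rank function of $D$ (see \cite{MVV}). Its Betti numbers measure how far $F(D)$ is from being a resolution.

\begin{proposition}
The homology of $F(D)$ in degree $\sigma$ lies in position $n(\sigma)$, and has dimension $\beta_\sigma(D^\circ)$. Moreover, $D$ is a matroid if and only if $\beta_{i,j}(D^\circ)=0$ for all $i\neq j$.
\end{proposition}

\begin{proof}
The position is given by Lemma~\ref{slices}. The isthmuses of $\sigma$ in $D^\circ$ are the elements of $\sigma-T(\sigma)$. Taking complements in (\ref{positive}), induction on $|\sigma|$ shows that the function $h^\circ$ of $D^\circ$ satisfies $h^\circ(A,\sigma)=h(\sigma-A,\sigma)$. Hence $\beta_\sigma(D^\circ)=h(\emptyset,\sigma)$.

The component of $F(D)$ of degree $\alpha\in\N^E$ is isomorphic to that of degree $\Supp(\alpha)$. By Theorem~\ref{classification}~b), $D$ is therefore a matroid if and only if $\beta_\sigma(D^\circ)=0$ whenever $n(\sigma)>0$, that is, whenever $r(\sigma)\neq|\sigma|$.
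\end{proof}

Thus $D$ is a matroid if and only if $\omega_{D^\circ}$ has a linear resolution, in analogy with the theorem of Eagon and Reiner \cite{ER}.

\section{Consequences for codes}

\begin{corollary}
The weights of any block code $C$ are the smallest shifts of $F(D)$, where $D$ is the demi-matroid of Remark~\ref{blockcode}. For any demi-matroid and $1\leqslant l\leqslant k$, we have $d_l=r(E)+l$ if and only if $\beta_{i,j}(D)=0$ whenever $i\geqslant l$ and $j\neq r(E)+i$. For a code with $q^k$ words, the case $l=1$ characterizes the MDS property.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{main}. If $\beta_{i,\sigma}\neq0$ with $i\geqslant l$, then
\[d_l+i-l\leqslant d_i\leqslant|\sigma|=r(\sigma)+i\leqslant r(E)+i.\]
This gives one implication of the second claim, and Theorem~\ref{main} gives the other. Finally, $r(E)=|E|-k$.
\end{proof}

\begin{example}
Given integers $0<d_1<\dots<d_k\leqslant|E|$, let $n(\sigma)$ be the number of indices $i$ with $d_i\leqslant|\sigma|$. Then $T(\sigma)=\emptyset$ if $|\sigma|$ is one of the $d_i$, and $T(\sigma)=\sigma$ otherwise. So (\ref{mobius}) is the M\"obius recursion for the subsets of sizes $0,d_1,\dots,d_k$, and $\omega_D$ has a pure resolution. By the formula for the M\"obius function of a rank-selected Boolean lattice \cite[Section 3.13]{St3}, $\beta_{i,d_i}$ is $\binom{|E|}{d_i}$ times the number of permutations of $d_i$ letters with descent set $\{d_1,\dots,d_{i-1}\}$. For $d_i=r+i$ this is $\binom{|E|}{r+i}\binom{r+i-1}{r}$, the known value for MDS codes of redundancy $r$.
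\end{example}

We turn to relative weights. Let $M_1$ and $M_2$ be matroids on $E$, with nullity functions $n_1$ and $n_2$, such that $n=n_1-n_2$ is increasing. In other words, $M_1$ is a quotient of $M_2$. Then $n$ defines a demi-matroid $D$, as in \cite{BJM,JV2}. The main example comes from linear codes $C_2\subseteq C_1$. There $n(\sigma)$ is the dimension of the image of $C_1(\sigma)$ in $C_1/C_2$, and the weights of $D$ are the relative generalized Hamming weights of \cite{LMVC}.

\begin{theorem}\label{pairs}
Let $D$ be the demi-matroid of the pair $(M_1,M_2)$, and put $k_2=n_2(E)$.
\begin{itemize}
\item[a)] We have $\beta_{i,\sigma}(D)=\beta_{i,\sigma}(M_1)$ if $\sigma$ is independent in $M_2$, and $\beta_{i,\sigma}(D)=0$ otherwise.
\item[b)] Let $t>|E|$ be an integer, and put
\[J=\langle\x^Z:\ Z\text{ a circuit of }M_2\rangle+\langle(\x^Z)^t:\ Z\text{ a circuit of }M_1\rangle.\]
Then $S/J$ is Cohen-Macaulay, and the weights of $D$ are
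\[d_i=\Big\lfloor\tfrac1t\min\{j:\ \beta_{k_2+i,j}(S/J)\neq0\}\Big\rfloor,\qquad1\leqslant i\leqslant k.\]
\end{itemize}
\end{theorem}

\begin{proof}
a) If $\sigma$ is independent in $M_2$, then $n=n_1$ on the subsets of $\sigma$, and the claim follows from (\ref{mobius}). Otherwise $\sigma$ contains a circuit $Z$ of $M_2$. For $e\in Z$ we have $n_2(\sigma-e)=n_2(\sigma)-1$, and so $n(\sigma-e)\geqslant n(\sigma)$. Hence $Z\subseteq T(\sigma)$. Every $\tau$ in (\ref{mobius}) then contains $Z$, and induction on $|\sigma|$ gives $\beta_\sigma(D)=0$.

b) By the Taylor resolution, the Betti numbers of $S/J$ occur only at least common multiples of generators. These have degrees $\alpha=t\sigma+\pi$, with $\sigma$ and $\pi$ disjoint subsets of $E$. In degree $\alpha$, the Koszul complex of $S/J$ on the variables has a basis indexed by the pairs of subsets $\sigma'\subseteq\sigma$, $\pi'\subseteq\pi$ with $\x^{\alpha-\sigma'-\pi'}\notin J$. As $t\geqslant2$, this condition says that $\sigma-\sigma'$ is independent in $M_1$ and that $\sigma\cup(\pi-\pi')$ is independent in $M_2$.

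So this component is zero if $\sigma$ is dependent in $M_2$. Otherwise it is the tensor product of the degree $\sigma$ component of the Koszul complex of $R_{M_1}$ and the degree $\pi$ component of the Koszul complex of $R_{M_2/\sigma}$, where $M_2/\sigma$ is the contraction. The K\"unneth formula and a) give
\[\beta_{p,\alpha}(S/J)=\sum_l\beta_{l,\sigma}(D)\,\beta_{p-l,\pi}(M_2/\sigma).\]
For $\sigma$ independent in $M_2$, the ground set of $M_2/\sigma$ has nullity $k_2$. Hence the projective dimension of $S/J$ is at most $k+k_2=n_1(E)$. This is the height of $\sqrt J=I_{M_1}$, so $S/J$ is Cohen-Macaulay.

If $\beta_{k_2+i,\alpha}(S/J)\neq0$, then $\beta_{l,\sigma}(D)\neq0$ for some $l\geqslant i$, and so $|\alpha|\geqslant td_i$. Conversely, by Theorem~\ref{main} there is a $\sigma$ with $|\sigma|=d_i$ and $\beta_{i,\sigma}(D)\neq0$. Choose $\pi$ with $\beta_{k_2,\pi}(M_2/\sigma)\neq0$. Then $\beta_{k_2+i,\alpha}(S/J)\neq0$ and $|\alpha|\leqslant td_i+|E|<t(d_i+1)$.
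\end{proof}

Functions with larger increments can be handled with several complexes. We split the weights into residue classes, as is done for Wei duality of Delsarte codes in \cite{Ra}.

\begin{corollary}\label{steps}
Let $\nu:2^E\to\N$ satisfy $\nu(\emptyset)=0$ and $0\leqslant\nu(\sigma)-\nu(\sigma-e)\leqslant m$. For $0\leqslant s<m$, the function $\lfloor(\nu+s)/m\rfloor$ is the nullity function of a demi-matroid $D_s$. Whenever $1\leqslant im-s\leqslant\nu(E)$,
\[\min\{|\sigma|:\ \nu(\sigma)\geqslant im-s\}=\min\{j:\ \beta_{i,j}(D_s)\neq0\}.\]
\end{corollary}

\begin{proof}
The function $\lfloor(\nu+s)/m\rfloor$ vanishes at $\emptyset$ and has increments $0$ or $1$. It is at least $i$ exactly when $\nu\geqslant im-s$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{example}
For an additive code, that is, an $\Fq$-subspace $C\subseteq(\Fq^m)^E$, take $\nu(\sigma)=\dim C(\sigma)$. For a rank-metric code $C\subseteq\Fq^{m\times l}$, let $E$ be the set of lines in $\Fq^l$. Let $\nu(\sigma)$ be the dimension of the space of codewords whose rows lie in the span of $\sigma$. Corollary~\ref{steps} then gives, for each $u$, the least size of the support of a $u$-dimensional subcode in the first case, and the least dimension of its row support in the second. For codes that are linear over $\mathbb{F}_{q^m}$, the values of $\nu$ are multiples of $m$, and the single complex $F(D_0)$ suffices.
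\end{example}

\section{Conclusion}

The link between higher weights and Betti numbers does not depend on submodularity. It comes from the Cohen-Macaulay property of all restrictions, and among squarefree complexes this property describes exactly the demi-matroids (Theorem~\ref{classification}).

Three features of the matroid case hold in general: the weights are the smallest shifts (Theorem~\ref{main}), each degree $\sigma$ occurs only in position $n(\sigma)$, and the Betti numbers have a combinatorial formula independent of the field (Theorem~\ref{fine}).

Two features are lost. Sets which are not minimal for their nullity may occur as degrees (Example~\ref{nonminimal}). And only for matroids does the complex resolve a quotient of $S$ (Theorem~\ref{classification} and Proposition~\ref{noring}), although its dual always resolves the canonical module $\omega_D$.

\end{document}
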